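\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}{Question}

\newcommand{\autN}{\mathrm{Aut}(F_N)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\sacl}{\mathrm{sacl}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wh}{\mathrm{Wh}_{\mathcal S}}
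\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On filling words and $\autN$-invariant quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $b$ be an element of the free group $F_N$, $N\ge 2$, that lies in no proper free factor. We show that conjugation by $b$ is a loxodromic WWPD element for an action of $\autN$ on a quasi-tree, answering a question of Fournier-Facio and Wade. If no automorphism inverts $b$, we give a formula for an $\autN$-invariant homogeneous quasimorphism that is non-zero on $b$. It follows that these are exactly the elements of positive stable autocommutator length, and that this length has a gap of at least $1/208$ in every rank. We also show that the entire automorphic orbit of $b^{36}$ satisfies the small cancellation condition $C'(1/6)$.
\end{abstract}

\section{Introduction}

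A real-valued function $q$ on a group is a \emph{quasimorphism} if its \emph{defect} $D(q)=\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite, and it is \emph{homogeneous} if it restricts to a homomorphism on each cyclic subgroup. Brooks \cite{Brooks} constructed many quasimorphisms on the free group $F_N$, $N\geq 2$, by counting subwords. These depend on a choice of basis, and Ab\'ert \cite[Question 47]{Abert} asked whether a non-zero homogeneous quasimorphism can be invariant under the whole of $\autN$. Brandenbursky and Marcinkowski \cite{BM} found examples for $N=2$ using mapping class groups, and Fournier-Facio and Wade \cite{FW} found examples in all ranks. Here we determine which elements of $F_N$ such quasimorphisms can detect.

The problem has a dual formulation. An \emph{autocommutator} is an element $\alpha(h)h^{-1}$ with $\alpha\in\autN$ and $h\in F_N$. The \emph{stable autocommutator length} of $g$ is $\sacl(g)=\lim \mathrm{acl}(g^n)/n$, where $\mathrm{acl}$ is word length with respect to the set of autocommutators. Invariant homogeneous quasimorphisms vanish wherever $\sacl$ does, and there are two elementary reasons for $\sacl(g)$ to vanish. The first is that $g$ is \emph{simple}, meaning that it lies in a proper free factor; otherwise $g$ is \emph{filling}. The second is that $g$ is \emph{achiral}, meaning that some automorphism sends it to $g^{-1}$; otherwise $g$ is \emph{chiral}.

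For $N\ge 3$, the known positive results come from the acylindrical hyperbolicity of $\autN$, proved by Genevois and Horbez. The following theorem describes the reach of that method. We write $\ad_g$ for conjugation by $g$.

\begin{thmA}[{\cite{GH}, \cite[Section 6]{FW}}]\label{t:known}
The automorphism $\ad_g$ is loxodromic for some acylindrical action of $\autN$ on a hyperbolic space if and only if $g$ is not elliptic in any non-trivial splitting of $F_N$ over trivial or maximal cyclic subgroups.
\end{thmA}

This leaves out many filling elements. For example, $x_1^3x_2^3\cdots x_N^3$ is filling, but it is fixed by the automorphism that conjugates $x_1$ and $x_2$ by $x_1^3x_2^3$. When $N\ge3$ the centraliser of the corresponding inner automorphism therefore contains $\Z^2$. The WWPD condition of Bestvina, Bromberg and Fujiwara \cite{BBF16} allows large centralisers. Fournier-Facio and Wade asked whether, for every chiral filling element $b$, there is an action of $\autN$ on a hyperbolic graph in which $\ad_b$ is WWPD \cite[Question 6.8]{FW}. They noted that a positive answer would show that $\sacl$ vanishes only for the two reasons above. We answer their question, with no assumption of chirality.

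\begin{thmA}\label{t:wwpd}
For every filling element $b\in F_N$ there is an action of $\autN$ on a graph quasi-isometric to a tree in which $\ad_b$ is a loxodromic WWPD element.
\end{thmA}

The lower bounds on $\sacl$ that one extracts from a WWPD action depend on the action, and so a priori on $b$. We shall instead define, by a direct formula, an invariant quasimorphism $q_b$ for each chiral filling element $b$. Its defect is bounded independently of both $b$ and $N$.

\begin{thmA}\label{t:gap}
The following conditions on an element $g\in F_N$ are equivalent:
\begin{enumerate}
\item $g$ is filling and chiral;
\item some $\autN$-invariant homogeneous quasimorphism is non-zero on $g$;
\item $\sacl(g)>0$.
\end{enumerate}
When they hold, $\sacl(g)\ \ge\ \scl_{\autN}(\ad_g)\ \ge\ 1/208$.
\end{thmA}

The functions $q_b$ account for all invariant homogeneous quasimorphisms, in the following sense.

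\begin{thmA}\label{t:expansion}
Let $\cB$ be a set of representatives, up to automorphisms and inversion, for the chiral filling elements of $F_N$ that are not proper powers. For each $g\in F_N$, only finitely many $b\in\cB$ have $q_b(g)\ne0$. Every $\autN$-invariant homogeneous quasimorphism on $F_N$ has a unique expansion $\sum_{b\in\cB}\lambda_bq_b$ with $\lambda_b\in\R$.
\end{thmA}

Theorem \ref{t:gap} is an invariant counterpart of the Duncan--Howie gap for stable commutator length in free groups \cite{DH}. As far as we know, no gap for $\sacl$ was previously available in any fixed rank $N\geq 3$. Theorem \ref{t:expansion} is a counterpart of Grigorchuk's expansion of arbitrary homogeneous quasimorphisms in terms of those of Brooks \cite{Grig}.

Our starting point is an idea of Bestvina, Bridson and Wade \cite{BBW}. They observed that if $b$ is filling and a basis is chosen to minimise its length, then Whitehead's cut-vertex lemma makes position along the axis of $b$ into a Lipschitz coordinate on the free factor graph of $\autN$. They used this coordinate to build quasi-flats. They also showed that the coordinates given by two minimising bases differ by a bounded amount, with a bound that depends on the bases \cite[Proposition 3.7]{BBW}. To obtain invariant objects we need to control all changes of basis at once. For a basis $\cS$ and ends $\xi,\eta$ of $F_N$, let $t_b^\cS(\xi,\eta)$ be the signed number of periods of $b$ that the line from $\xi$ to $\eta$ spends on the axis of $b$ in the Cayley tree of $\cS$.

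\begin{thmA}\label{t:twist}
Let $b\in F_N$ be filling, and let $\xi,\eta\in\partial F_N$ be points not fixed by $b$. Then $|t_b^\cS(\xi,\eta)-t_b^{\cS'}(\xi,\eta)|\le 4$ for all bases $\cS$ and $\cS'$. If $\cS$ minimises the cyclic length of $b$, the bound improves to $2$.
\end{thmA}

\begin{corA}\label{c:sc}
Let $b\in F_N$ be filling and let $k\geq 1$. With respect to any basis, the cyclically reduced words in the $\autN$-orbits of $b^{\pm k}$ satisfy $C'(6/k)$. For $k\ge36$ they define a characteristic $C'(1/6)$ quotient of $F_N$ in which every proper free factor embeds.
\end{corA}

Theorem \ref{t:twist} has two other close relatives. Genevois and Horbez \cite{GH} proved, by a limiting argument, that high powers of $g$ persist under automorphisms when $g$ is not elliptic in any small action on a real tree. They then built a projection complex from the axes of the automorphic images of $g$, and our proof of Theorem \ref{t:wwpd} follows this strategy. Clay and Pettet \cite{CP} showed that if two points of Outer space have a large relative twist about a conjugacy class, then that class is short somewhere on a geodesic between them. Filling classes are never short, so their theorem reflects the same phenomenon as Theorem \ref{t:twist}; our proof does not use it. Corollary \ref{c:sc} may be compared with \cite{CF}, where characteristic quotients of $F_N$ are obtained by small cancellation over $\autN$.

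Section \ref{s:back} collects the results that we quote. In Section \ref{s:twist} we apply the cut-vertex argument to the edges of a second Cayley tree, in place of free factors, and deduce Theorem \ref{t:twist} and Corollary \ref{c:sc}. Theorem \ref{t:wwpd} is proved in Section \ref{s:trees}, and Theorems \ref{t:gap} and \ref{t:expansion} in Section \ref{s:qm}. These two sections are independent of each other. Section \ref{s:last} contains some questions.

\section{Background}\label{s:back}

Throughout, $N\ge2$. The Cayley tree of a basis $\cS$ is denoted by $T_\cS$, and its space of ends is identified with $\partial F_N$. The length of a segment $I$ is $|I|$, with $|\emptyset|=0$. A non-trivial element $g$ has an oriented axis $X_g^\cS\subset T_\cS$, which runs from $g^-$ to $g^+$, and a translation length $\|g\|_\cS$. We omit $\cS$ when the basis is understood. Non-trivial elements that commute have the same axis, and those that do not commute have no endpoint in common.

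An automorphism $\alpha$ induces an isometry $T_\cS\to T_{\alpha(\cS)}$ that carries the axis of $g$ to the axis of $\alpha(g)$. This gives the action of $\autN$ on $\partial F_N$, in which $\ad_g\colon h\mapsto ghg^{-1}$ acts as $g$ does. Let $\mu(g)=\min_\cS\|g\|_\cS$, and call a basis \emph{$g$-minimal} if it attains this minimum. Note that $\mu(\alpha(g))=\mu(g)$ and $\mu(g^n)=|n|\mu(g)$.

\subsection{Whitehead graphs and overlaps of axes}

Fix a vertex $v\in T_\cS$. The \emph{Whitehead graph} $\wh(g)$ has one vertex for each edge of $T_\cS$ at $v$, and two of these are adjacent if some translate of $X_g$ contains both. Up to isomorphism it does not depend on $v$. A \emph{cut vertex} is a vertex whose deletion leaves a disconnected graph.

\begin{lemma}[{\cite{Whitehead,Stallings}; see \cite[Lemma 2.1 and Proposition 2.2]{BBW}}]\label{l:wh}
If $a\neq1$ is simple, then $\wh(a)$ has a cut vertex for every basis $\cS$. If $b$ is filling and $\cS$ is $b$-minimal, then $\wh(b)$ has no cut vertex.
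\end{lemma}

The first part of the next lemma is the estimate on which \cite[Section 3]{BBW} is based; see also \cite{BM}. The second part is classical.

\begin{lemma}\label{l:overlap}
\begin{enumerate}
\item If $a\ne1$ is simple, $b$ is filling and the basis is $b$-minimal, then $|X_a\cap X_b|\le\|b\|$. In particular, $a$ and $b$ do not commute.
\item If $g$ and $h$ do not commute, then $|X_g\cap X_h|<\|g\|+\|h\|$ in every basis.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment of $X_b$ of length $\|b\|+1$ contains a translate of every pair of consecutive edges of $X_b$. If $X_a$ contained such a segment, then $\wh(a)$ would contain $\wh(b)$ as a spanning subgraph, contrary to Lemma \ref{l:wh}.

If (2) fails, invert $h$ if necessary so that $g$ and $h$ translate in the same direction along their common segment. Then $gh$ and $hg$ agree on the first vertex of this segment, so $gh=hg$.
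\end{proof}

\subsection{Quasimorphisms and stable lengths}

If $Q$ is a quasimorphism on a group $\Gamma$, its \emph{homogenisation} $\bar Q(\gamma)=\lim Q(\gamma^n)/n$ is a homogeneous quasimorphism with $D(\bar Q)\le2D(Q)$. It is invariant under conjugation, and it satisfies Bavard's inequality
\begin{equation}\label{e:bavard}
|\bar Q(\gamma)|\le 2D(\bar Q)\,\scl_\Gamma(\gamma)\qquad\text{for }\gamma\in[\Gamma,\Gamma],
\end{equation}
where $\scl_\Gamma$ is stable commutator length; see \cite[Chapter 2]{Calegari}.

Every primitive element is an autocommutator, so $\sacl$ is finite on $F_N$. An $\autN$-invariant homogeneous quasimorphism $q$ is bounded by $D(q)$ on autocommutators, and $\ad_{\alpha(h)h^{-1}}=[\alpha,\ad_h]$. Hence
\begin{equation}\label{e:sacl}
|q(g)|\le 2D(q)\,\sacl(g)\qquad\text{and}\qquad \scl_{\autN}(\ad_g)\le\sacl(g).
\end{equation}

\begin{lemma}[{\cite[Lemma 6.7]{FW}}]\label{l:vanish}
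If $g$ is simple or achiral, then $\sacl(g)=0$.
\end{lemma}

\begin{proof}
If $F_N=A*\langle x\rangle$ and $g\in A$, then $g^n=\alpha(x)x^{-1}$, where $\alpha$ is the identity on $A$ and sends $x$ to $g^nx$. If $\alpha(g)=g^{-1}$, then $g^{2n}=\alpha(g^{-n})g^n$.
\end{proof}

\subsection{WWPD elements and quasi-trees}

Let $\Gamma$ act on a hyperbolic space and let $\gamma\in\Gamma$ be loxodromic, with quasi-axis $\ell$. Then $\gamma$ is \emph{WWPD} if the nearest-point projection of $\alpha(\ell)$ to $\ell$ has uniformly bounded diameter, as $\alpha$ ranges over the elements of $\Gamma$ that do not preserve the pair of endpoints of $\ell$. This property is preserved by equivariant quasi-isometries. One sometimes requires in addition that no element exchange the endpoints; see Remark \ref{r:flip}.

\begin{theorem}[{Bestvina--Bromberg--Fujiwara \cite[Theorems A and B]{BBF15}}]\label{t:bbf}
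Let $\mathbf Y$ be a family of geodesic spaces that are quasi-isometric to $\R$ with uniform constants. For distinct $X,Y\in\mathbf Y$ let $\pi_Y(X)$ be a non-empty subset of $Y$, and put $d_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$. Suppose that there is a constant $\theta$ such that:
\begin{enumerate}
\item[(P0)] $\diam\,\pi_Y(X)\le\theta$ whenever $X\ne Y$;
\item[(P1)] if $X,Y,Z$ are distinct and $d_Y(X,Z)>\theta$, then $d_X(Y,Z)\le\theta$;
\item[(P2)] given $X\ne Z$, only finitely many $Y\neq X,Z$ have $d_Y(X,Z)>\theta$.
\end{enumerate}
Then the members of $\mathbf Y$ embed isometrically in a geodesic space $\mathcal C$ that is quasi-isometric to a tree, and the nearest-point projection of one member to another has uniformly bounded diameter. If a group acts on $\bigsqcup_{Y\in\mathbf Y}Y$, carrying members isometrically to members and respecting the sets $\pi_Y(X)$, then the action extends to an isometric action on $\mathcal C$.
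\end{theorem}

\section{Twisting along the axis of a filling element}\label{s:twist}

In this section we prove Theorem \ref{t:twist}, together with the consequences of it that are used later. The proof compares two Cayley trees through the partitions of $\partial F_N$ that their edges define.

\subsection{Twisting numbers and a shadow lemma}

Let $b\ne1$ and $\xi\in\partial F_N\smallsetminus\{b^\pm\}$. The \emph{ray from $X_b$ to $\xi$} is the ray to $\xi$ that meets $X_b$ only in its initial vertex. This vertex is the \emph{projection} of $\xi$ to $X_b$.

\begin{definition}[Twisting number]
For $\xi,\eta\in\partial F_N\smallsetminus\{b^\pm\}$, let $t_b^\cS(\xi,\eta)$ be the signed distance along $X_b^\cS$ from the projection of $\xi$ to the projection of $\eta$, divided by $\|b\|_\cS$.
\end{definition}

If $\xi\ne\eta$, the line $(\xi,\eta)$ meets $X_b$ in a set of length $|t_b(\xi,\eta)|\cdot\|b\|$. We also have
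\[
t_b(\xi,\eta)+t_b(\eta,\zeta)=t_b(\xi,\zeta),\qquad t_b(\xi,b^n\xi)=n,\qquad t^{\alpha(\cS)}_{\alpha(b)}(\alpha\xi,\alpha\eta)=t^\cS_b(\xi,\eta).
\]

An edge of a Cayley tree divides $\partial F_N$ into two clopen sets, its \emph{sides}. Two edges, possibly in different Cayley trees, \emph{cross} if each side of one meets each side of the other. Edges of the same tree never cross.

\begin{definition}[Shadow]
Let $\cS$ and $\cS'$ be bases and let $e$ be an edge of $T_{\cS'}$. The \emph{shadow} $\Sh(e)\subset T_\cS$ is the union of the edges of $T_\cS$ that cross $e$.
\end{definition}

Note that $\Sh(ge)=g\,\Sh(e)$ for $g\in F_N$. Shadows are slices of the Guirardel core \cite{Guirardel} of the two trees, and the following proof is a combinatorial form of Whitehead's innermost disc argument \cite{Whitehead,Stallings}.

\begin{lemma}[Shadow Lemma]\label{l:shadow}
Let $b$ be filling, let $\cS$ be $b$-minimal and let $\cS'$ be any basis. If $e$ is an edge of $T_{\cS'}$, then $\Sh(e)$ contains no segment of $X_b^\cS$ of length $\|b\|_\cS+1$.
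\end{lemma}

\begin{proof}
Suppose that it contains such a segment. Let $U$ and $V$ be the sides of $e$. As they are clopen, every edge of $T_\cS$ outside some ball has a side that is contained in $U$ or in $V$. So $\Sh(e)$ is a non-empty finite forest, and there is a vertex $v$ that meets exactly one of its edges. Call this edge $d_0$.

For each edge $d$ of $T_\cS$ at $v$, let $C_d$ be the side of $d$ that faces away from $v$. These sets partition $\partial F_N$. If $d\ne d_0$, then the other side of $d$ contains $C_{d_0}$ and so meets both $U$ and $V$. Since $d$ does not cross $e$, it follows that $C_d\subset U$ or $C_d\subset V$. Both possibilities occur, because $\bigcup_{d\ne d_0}C_d$ is a side of $d_0$.

By Lemma \ref{l:wh}, the graph $\wh(b)$ remains connected when $d_0$ is deleted. Hence there are edges $d_1,d_2$ at $v$, lying in a common translate of $X_b^\cS$, such that $C_{d_1}\subset U$ and $C_{d_2}\subset V$. Our segment contains a translate of every pair of consecutive edges of $X_b^\cS$, so $d_1\cup d_2\subset\Sh(ge)$ for some $g\in F_N$. Each side of $ge$ then meets both $C_{d_1}$ and $C_{d_2}$, and therefore both $U$ and $V$. Thus $ge$ crosses $e$, which is impossible as both are edges of $T_{\cS'}$.
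\end{proof}

\subsection{Passing to an arbitrary basis}

\begin{proof}[Proof of Theorem \ref{t:twist}]
The first assertion follows from the second, so assume that $\cS$ is $b$-minimal. Write $t=t_b^\cS$ and $t'=t_b^{\cS'}$. We claim that
\begin{equation}\label{e:order}
t'(\xi,\eta)>0\quad\Longrightarrow\quad t(\xi,\eta)\ge-1 .
\end{equation}
If $t'(\xi,\eta)>0$, there is an edge $e$ of $X_b^{\cS'}$ that separates $\{b^-,\xi\}$ from $\{\eta,b^+\}$. If also $t(\xi,\eta)<0$, then each edge of $X_b^\cS$ between the projections of $\eta$ and $\xi$ separates $\{b^-,\eta\}$ from $\{\xi,b^+\}$, and so crosses $e$. By Lemma \ref{l:shadow} there are at most $\|b\|_\cS$ such edges. This proves \eqref{e:order}.

Now let $\xi,\eta$ be arbitrary, and let $n$ be the largest integer strictly less than $t'(\xi,\eta)$. Then $t'(b^n\xi,\eta)>0$, so \eqref{e:order} gives
\[
t(\xi,\eta)=n+t(b^n\xi,\eta)\ge n-1\ge t'(\xi,\eta)-2 .
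\]
Exchanging $\xi$ and $\eta$ gives $t(\xi,\eta)\le t'(\xi,\eta)+2$.
\end{proof}

\begin{proposition}\label{p:overlap}
Let $b$ be filling. The following hold in every basis.
\begin{enumerate}
\item If $a\ne1$ is simple, then $|X_a\cap X_b|\le3\|b\|$.
\item If $c$ is an automorphic image of $b$ or $b^{-1}$ and $c\ne b^{\pm1}$, then $b$ and $c$ do not commute, and $|X_b\cap X_c|<6\min\{\|b\|,\|c\|\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:overlap}(1), $|t_b(a^-,a^+)|\le1$ in a $b$-minimal basis. Theorem \ref{t:twist} then gives $|t_b(a^-,a^+)|\le3$ in every basis, which is (1).

In (2) we have $\mu(b)=\mu(c)$. If $b$ and $c$ commuted they would be powers of a common element, and this equality would force $c=b^{\pm1}$. In a $c$-minimal basis, $\|c\|=\mu(b)\le\|b\|$, so $|t_b(c^-,c^+)|<2$ by Lemma \ref{l:overlap}(2). Hence $|t_b(c^-,c^+)|<6$ in every basis. The same holds with $b$ and $c$ exchanged.
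\end{proof}

Let $R$ be a set of cyclically reduced words that is closed under inversion and cyclic permutation. Recall that $R$ satisfies $C'(\lambda)$ if every common prefix of distinct words $r,r'\in R$ has length less than $\lambda|r|$.

\begin{proof}[Proof of Corollary \ref{c:sc}]
The words in question are the powers $c^k$, where $c$ is a cyclically reduced automorphic image of $b^{\pm1}$. Suppose that $c\ne d$ are two such images and that $c^k$ and $d^k$ have a non-empty common prefix. Then $d\ne c^{-1}$, as $c$ is cyclically reduced. The prefix labels a path from $1$ in $X_c\cap X_d$, so by Proposition \ref{p:overlap}(2) its length is less than $6\|c\|=(6/k)|c^k|$.

The normal closure of these words is generated by the $\autN$-orbit of $b^k$, so it is characteristic. When $k\ge36$, Greendlinger's lemma \cite[Section V.4]{LS} says that every non-trivial reduced word in this subgroup contains more than half of some $c^k$. By Proposition \ref{p:overlap}(1), no cyclically reduced simple word does so.
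\end{proof}

\subsection{Screening, and an invariant twisting number}

A long segment of a filling axis separates the same ends in every Cayley tree. The next lemma uses this to turn Theorem \ref{t:twist} into an exact statement, which will prevent errors from accumulating when we sum over an orbit.

\begin{lemma}[Screening Lemma]\label{l:screen}
Let $d\ne1$ and let $\eta,\zeta\in\partial F_N\smallsetminus\{d^\pm\}$. Let $c$ be a filling element that fixes none of $d^\pm,\eta,\zeta$. Suppose that, in some Cayley tree, there is a segment $J\subset X_c$ with $|J|>4\|c\|$ that lies in both of the rays from $X_d$ to $\eta$ and to $\zeta$. Then $t_d^{\cS}(\eta,\zeta)=0$ for every basis $\cS$.
\end{lemma}

\begin{proof}
In the given tree, the four lines from $\{d^-,d^+\}$ to $\{\eta,\zeta\}$ all traverse $J$ in the same direction. After inverting $c$ if necessary, the four numbers $t_c(d^\pm,\eta)$ and $t_c(d^\pm,\zeta)$ exceed $4$. By Theorem \ref{t:twist}, they are positive when computed in any basis $\cS$. So some edge of $X_c^\cS$ separates $\{d^-,d^+\}$ from $\{\eta,\zeta\}$. This edge is not in $X_d^\cS$, and the rays from $X_d^\cS$ to $\eta$ and $\zeta$ both pass through it. They therefore have the same initial vertex.
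\end{proof}

Let $b$ be filling and fix $\xi,\eta\in\partial F_N\smallsetminus\{b^\pm\}$. As $\cS$ ranges over the $b$-minimal bases, $t_b^\cS(\xi,\eta)$ ranges over a bounded, hence finite, subset of $\frac1{\mu(b)}\Z$.

\begin{definition}[Invariant twisting number]
Let $\tau_b(\xi,\eta)$ be the average of the largest and smallest values of $t_b^\cS(\xi,\eta)$ over the $b$-minimal bases $\cS$.
\end{definition}

\begin{lemma}\label{l:tau}
Let $b$ be filling and let $\xi,\eta,\zeta\in\partial F_N\smallsetminus\{b^\pm\}$.
\begin{enumerate}
\item $|\tau_b(\xi,\eta)-t_b^\cS(\xi,\eta)|\le2$ for every basis $\cS$.
\item $\tau_{\alpha(b)}(\alpha\xi,\alpha\eta)=\tau_b(\xi,\eta)$ for every $\alpha\in\autN$.
\item $\tau_b(\eta,\xi)=\tau_{b^{-1}}(\xi,\eta)=-\tau_b(\xi,\eta)$, and $\tau_b(\xi,b^n\xi)=n$.
\item If $t_b^\cS(\eta,\zeta)=0$ for every basis $\cS$, then $\tau_b(\eta,\zeta)=0$ and $\tau_b(\xi,\eta)=\tau_b(\xi,\zeta)$.
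\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{t:twist}, both of the numbers being averaged are within $2$ of $t_b^\cS(\xi,\eta)$, which gives (1). Part (2) holds because $\alpha$ carries the $b$-minimal bases bijectively to the $\alpha(b)$-minimal bases. The identities in (3) and (4) hold for each $t_b^\cS$, and they pass to the average of the extreme values.
\end{proof}

\section{Building quasi-trees}\label{s:trees}

The stabiliser in $\autN$ of a filling element $c$ need not act on any Cayley tree. We therefore replace the axis of $c$ by a quasi-line that involves no choice of basis. Let $L_c$ be the graph with vertex set $\{g^+:g\ne1\}\smallsetminus\{c^\pm\}$ in which distinct vertices $\xi,\eta$ are adjacent when $|\tau_c(\xi,\eta)|\le3$. By Lemma \ref{l:tau}, $L_c=L_{c^{-1}}$, and each $\alpha\in\autN$ induces an isomorphism $L_c\to L_{\alpha(c)}$.

\begin{lemma}\label{l:line}
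For every basis and all vertices $\xi,\eta$ of $L_c$,
\[
\tfrac15|t_c(\xi,\eta)|\ \le\ \mathrm{dist}_{L_c}(\xi,\eta)\ \le\ |t_c(\xi,\eta)|+1 .
\]
Every vertex is within distance $1$ of the orbit $\{c^n\xi\}$. In particular, $L_c$ is quasi-isometric to $\R$ with constants independent of $c$.
\end{lemma}

\begin{proof}
Adjacent vertices have $|t_c|\le5$ by Lemma \ref{l:tau}(1), which gives the lower bound. Distinct vertices with $|t_c|\le1$ are adjacent. So if $n$ is $t_c(\xi,\eta)$ rounded towards zero, then $\xi$ is joined to $c^n\xi$ by a path of length $|n|$, and $c^n\xi$ is equal or adjacent to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wwpd}]
Let $\mathbf Y$ consist of one graph $L_c$ for each subgroup $\langle c\rangle$ in the $\autN$-orbit of $\langle b\rangle$, and put $\pi_{L_c}(L_d)=\{d^-,d^+\}$. This makes sense by Proposition \ref{p:overlap}(2), and it is equivariant. We check the hypotheses of Theorem \ref{t:bbf} with $\theta=20$, working in one fixed Cayley tree.

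By Proposition \ref{p:overlap}(2), the projection of $X_d$ to $X_c$ has length less than $6\|c\|$. So $\pi_{L_c}(L_d)$ has diameter at most $7$ by Lemma \ref{l:line}, and (P0) holds.

Suppose that $L_a,L_c,L_d$ are distinct members of $\mathbf Y$ with $d_{L_c}(L_a,L_d)>20$. The projections of $X_a$ and $X_d$ to $X_c$ then span a segment of length more than $19\|c\|$, so they are separated by a gap $J\subset X_c$ of length more than $7\|c\|$. An edge of $J$ has $a^\pm$ on one side, and on the other it has $d^\pm$ and one endpoint of $X_c$. These last three points have the same projection to $X_a$. Hence the projection of $X_d$ to $X_a$ lies in that of $X_c$, and $d_{L_a}(L_c,L_d)\le7$. This is (P1).

The gap $J$ lies in the shortest segment joining $X_a$ to $X_d$, so $c$ carries some vertex of that segment to another. Given $a$ and $d$, only finitely many elements of $F_N$ do this, which proves (P2).

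We obtain an action of $\autN$ on a quasi-tree $\mathcal C$. By Lemma \ref{l:line}, $\ad_b$ is loxodromic, and $L_b$ is at finite Hausdorff distance from a quasi-axis. If $\alpha(b)=b^{\pm1}$, then $\alpha$ preserves $L_b$ and hence its pair of endpoints. Otherwise $\alpha(L_b)=L_{\alpha(b)}$ is a different member of $\mathbf Y$, and its projection to $L_b$ has uniformly bounded diameter. So $\ad_b$ is WWPD. Finally, $\mathcal C$ is equivariantly quasi-isometric to the graph whose vertices are the points of $\mathcal C$, with edges joining points at distance at most $1$.
\end{proof}

\begin{remark}\label{r:flip}
If $b$ is chiral, every automorphism that preserves $L_b$ commutes with $\ad_b$, and so fixes both endpoints of its quasi-axis. Thus the question of \cite{FW} has a positive answer under either convention for WWPD.
\end{remark}

\section{Building quasimorphisms}\label{s:qm}

It costs nothing to work with an arbitrary subgroup $\Gamma\le\autN$ that contains the inner automorphisms. Fix a filling element $b$, let $\cO=\Gamma\cdot b$, and assume that $b^{-1}\notin\cO$. No two elements of $\cO$ are then mutually inverse, so Proposition \ref{p:overlap}(2) applies to every pair of distinct elements of $\cO$.

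Let $\Omega=\{a^+: a\text{ is primitive}\}$. This set is $\autN$-invariant and contains no endpoint of a filling element. Let $f\colon\R\to\R$ be the odd $1$-Lipschitz function with $f(x)=\max\{x-22,0\}$ for $x\ge0$. For $\xi,\eta\in\Omega$ we define
\[
\omega(\xi,\eta)=\sum_{c\in\cO}f\big(\tau_c(\xi,\eta)\big).
\]
Thus $\omega$ counts high powers of all the images of $b$ simultaneously. Sums of this kind over large projections are used by Hull and Osin \cite{HO} to extend quasimorphisms from hyperbolically embedded subgroups. By Lemma \ref{l:tau}(1), in every basis we have
\begin{equation}\label{e:twenty}
f\big(\tau_c(\xi,\eta)\big)\ne0\quad\Longrightarrow\quad |X_c\cap(\xi,\eta)|>20\|c\| .
\end{equation}

\begin{lemma}
The sum defining $\omega(\xi,\eta)$ has finitely many non-zero terms. The function $\omega$ is antisymmetric and $\Gamma$-invariant.
\end{lemma}

\begin{proof}
All terms vanish if $\xi=\eta$. Otherwise the line $(\xi,\eta)$ is the union of a compact segment $I$ and two rays, each contained in the axis of a primitive element. If $c$ contributes to the sum, then $|X_c\cap I|>14\|c\|$ by \eqref{e:twenty} and Proposition \ref{p:overlap}(1). So $c$ is one of the finitely many elements that carry a vertex of $I$ to another. The second assertion follows from Lemma \ref{l:tau}.
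\end{proof}

\begin{proposition}\label{p:triangle}
For all $\xi_1,\xi_2,\xi_3\in\Omega$,
\[
|\omega(\xi_1,\xi_2)+\omega(\xi_2,\xi_3)+\omega(\xi_3,\xi_1)|\le52 .
\]
\end{proposition}

\begin{proof}
By antisymmetry we may assume that the $\xi_i$ are distinct. In a fixed Cayley tree they span a tripod with centre $m$ and legs $[m,\xi_i)$. The quantity to be bounded is $\sum_{c\in\cO}\delta_c$, where
\[
\delta_c=f\big(\tau_c(\xi_1,\xi_2)\big)+f\big(\tau_c(\xi_2,\xi_3)\big)+f\big(\tau_c(\xi_3,\xi_1)\big).
\]

We first show that at most three of the $\delta_c$ are non-zero. If $\delta_c\ne0$, then by \eqref{e:twenty} the axis $X_c$ meets some leg in a segment of length more than $10\|c\|$. It suffices to show that each leg arises in this way from at most one $c$ with $\delta_c\neq0$.

Suppose that $c,d\in\cO$ are distinct and that their axes meet $[m,\xi_1)$ in segments $I_c$ and $I_d$, with $|I_c|>10\|c\|$ and $|I_d|>10\|d\|$. Choose the labels so that $I_c$ begins no further from $m$ than $I_d$ does. By Proposition \ref{p:overlap}(2), $|I_c\cap I_d|<6\min\{\|c\|,\|d\|\}$. Hence $I_d$ extends beyond $I_c$, and the closure $J$ of $I_c\smallsetminus I_d$ is a segment of length more than $4\|c\|$ lying between $m$ and $I_d$. The rays from $X_d$ to $\xi_2$ and $\xi_3$ therefore both contain $J$. Lemmas \ref{l:screen} and \ref{l:tau}(4) give $\tau_d(\xi_2,\xi_3)=0$ and $\tau_d(\xi_1,\xi_2)=\tau_d(\xi_1,\xi_3)$. So $\delta_d=0$, as required.

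Next we bound the individual terms. The intersection of $X_c$ with the tripod lies in the union of two legs. Let $x\|c\|$ and $y\|c\|$ be the lengths of its intersections with these legs. The three numbers $t_c(\xi_i,\xi_{i+1})$ have sum zero, so up to order and a common sign they are $-x$, $-y$ and $x+y$. We have
\[
f(x+y)-f(x)-f(y)=\min\{x,22\}+\min\{y,22\}-\min\{x+y,22\},
\]
which lies between $0$ and $\min\{x,y,22\}$. Replacing $t_c$ by $\tau_c$ changes each of the three values of $f$ by at most $2$, so
\[
|\delta_c|\le6+\min\{x,y,22\}.
\]
At most one $c\in\cO$ has $\min\{x,y\}\ge6$. Indeed, the axes of two such elements $c$ and $d$ would both pass through $m$, and would share an initial segment of some leg of length at least $6\min\{\|c\|,\|d\|\}$. Hence $\sum|\delta_c|\le28+12+12=52$.
\end{proof}

Fix $\xi\in\Omega$. By invariance and Proposition \ref{p:triangle}, the function $\alpha\mapsto\omega(\xi,\alpha\xi)$ is a quasimorphism on $\Gamma$ of defect at most $52$. Changing $\xi$ alters it by a bounded amount, so its homogenisation $Q_b$ does not depend on $\xi$, and $D(Q_b)\le104$. We define
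\[
q_b(g)=Q_b(\ad_g)=\lim_{n\to\infty}\frac{\omega(\xi,g^n\xi)}{n}.
\]
This is a homogeneous quasimorphism on $F_N$. It is $\Gamma$-invariant because $\ad_{\alpha(g)}=\alpha\,\ad_g\,\alpha^{-1}$. The next proposition computes all of its values.

\begin{proposition}\label{p:values}
We have $q_b(b)=1$. If $g$ commutes with no element of $\cO$, then
\begin{equation}\label{e:formula}
q_b(g)=\sum_{c\in\cO/\langle g\rangle}f\big(\tau_c(g^-,g^+)\big),
\end{equation}
where $\langle g\rangle$ acts by conjugation and only finitely many terms are non-zero. If in addition $\mu(g)\le\mu(b)$, then $q_b(g)=0$.
\end{proposition}

\begin{proof}
Given $g\ne1$, choose a basis in which $g$ is cyclically reduced. Let $s$ be an element of this basis that does not commute with $g$, and take $\xi=s^+$. For $n\ge1$, the line $(\xi,g^n\xi)$ lies in the union of $X_s$, the segment $[1,g^n]\subset X_g$, and $g^nX_s$. By \eqref{e:twenty} and Proposition \ref{p:overlap}(1), any $c$ that contributes to $\omega(\xi,g^n\xi)$ satisfies
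\begin{equation}\label{e:fourteen}
|X_c\cap[1,g^n]|>14\|c\| .
\end{equation}
When $g=b$, Proposition \ref{p:overlap}(2) forces $c=b$. So $\omega(\xi,b^n\xi)=f(n)$ and $q_b(b)=1$.

Now suppose that $g$ commutes with no element of $\cO$, so that $\langle g\rangle$ acts freely on $\cO$. Let $\cO_g$ be the set of $c\in\cO$ with $|X_c\cap X_g|>14\|c\|$. It contains every element that contributes to \eqref{e:formula} or to $\omega(\xi,g^n\xi)$. Each $c\in\cO_g$ has $\|c\|<\|g\|$ by Lemma \ref{l:overlap}(2), and it carries some vertex of $X_g$ to another at distance $\|c\|$. So $\cO_g$ is a finite union of $\langle g\rangle$-orbits.

Consider one orbit, and write $c_j=g^jcg^{-j}$ and $I_j=X_{c_j}\cap X_g=g^jI_0$. Choose $r>0$ so that $I_0\cap I_r=\emptyset$, and let $p$ be the projection of $\xi$ to $X_g$. In what follows, the number of exceptional indices $j$ is bounded independently of $n$.

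For all but boundedly many $j\in[0,n]$, the segments $I_{j-r}$ and $I_{j+r}$ lie in $[p,g^np]$. The rays from $X_{c_j}$ to $g^n\xi$ and $g^+$ then both contain $I_{j+r}$, and the rays from $X_{c_j}$ to $\xi$ and $g^-$ both contain $I_{j-r}$. Applying Lemma \ref{l:screen} with the filling elements $c_{j\pm r}$, and then Lemma \ref{l:tau}, we get
\[
\tau_{c_j}(\xi,g^n\xi)=\tau_{c_j}(g^-,g^+)=\tau_c(g^-,g^+).
\]
For all but boundedly many $j\notin[0,n]$, the segment $I_j$ misses $[1,g^n]$, and $c_j$ contributes nothing by \eqref{e:fourteen}. For the exceptional indices, Proposition \ref{p:overlap}(1) and Lemma \ref{l:tau}(1) give $|\tau_{c_j}(\xi,g^n\xi)|\le|I_0|/\|c\|+8$. The orbit therefore contributes $nf(\tau_c(g^-,g^+))+O(1)$ to $\omega(\xi,g^n\xi)$, and \eqref{e:formula} follows.

Finally, suppose that $\mu(g)\le\mu(b)$. In a $g$-minimal basis, every $c\in\cO$ has $\|c\|\ge\|g\|$, so $|t_c(g^-,g^+)|<2$ by Lemma \ref{l:overlap}(2). Then $|\tau_c(g^-,g^+)|<4$, and every term of \eqref{e:formula} vanishes.
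\end{proof}

The quasimorphisms $q_b$ of the introduction are those obtained with $\Gamma=\autN$. In that case the assumption $b^{-1}\notin\cO$ says that $b$ is chiral.

\begin{proof}[Proof of Theorem \ref{t:gap}]
If $g$ is filling and chiral, then $q_g(g)=1$, so (1) implies (2). By \eqref{e:sacl}, (2) implies (3), and by Lemma \ref{l:vanish}, (3) implies (1). Since $Q_g(\ad_g)=1$ and $D(Q_g)\le104$, the inequalities \eqref{e:bavard} and \eqref{e:sacl} give $\sacl(g)\ge\scl_{\autN}(\ad_g)\ge1/208$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:expansion}]
The function $\mu$ takes each value only finitely often on $\cB$, so we can list $\cB$ as $b_1,b_2,\dots$ with $\mu(b_i)$ non-decreasing. A non-trivial element $g$ that commutes with an automorphic image of $b_i$ is a power of that image, and so has $\mu(g)\ge\mu(b_i)$. By Proposition \ref{p:values}, it follows that $q_{b_i}(g)=0$ whenever $\mu(b_i)>\mu(g)$. This proves the first assertion.

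The same proposition gives $q_{b_i}(b_i)=1$, and $q_{b_i}(b_j)=0$ for $j<i$. Given an invariant homogeneous quasimorphism $q$, there is therefore a unique sequence $(\lambda_i)$ such that $q$ and $\sum\lambda_iq_{b_i}$ agree on $\cB$. Both functions are invariant and homogeneous, and both vanish on simple and on achiral elements by Lemma \ref{l:vanish} and \eqref{e:sacl}. Every other element is a power of an automorphic image of some $b_i$. So the two functions are equal.
\end{proof}

Passing to a subgroup of finite index removes the chirality condition.

\begin{corollary}
An element $g\in F_N$ is filling if and only if $q(g)\ne0$ for some homogeneous quasimorphism $q$ that is invariant under a finite-index subgroup of $\autN$. The subgroup can always be taken to be the kernel $\Gamma$ of $\autN\to\mathrm{GL}(N,\Z/3)$.
\end{corollary}

\begin{proof}
Suppose that $F_N=A*\langle x\rangle$ with $g\in A$. The automorphism that is the identity on $A$ and sends $x$ to $gx$ has a power in any given finite-index subgroup. So for some $m\geq 1$ we have $q(g^{mn}x)=q(x)$ for all $n$, and hence $q(g)=0$.

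For the converse, it suffices by Proposition \ref{p:values} to check that no $\alpha\in\Gamma$ inverts a non-trivial element $g$. Since $F_N$ is residually nilpotent, $g$ represents a non-zero vector in one of the successive quotients $M$ of the lower central series. The group $M$ is free abelian, and $\alpha$ acts trivially on $M/3M$. If $\alpha(g)=g^{-1}$, then after dividing by a power of $3$ we obtain $v\in M\smallsetminus3M$ with $\alpha(v)=-v$. This gives $2v\in3M$, a contradiction.
\end{proof}

\section{Problem list}\label{s:last}

We have made no attempt to optimise constants. The Duncan--Howie bound of $1/2$ is attained, and it would be interesting to have an equally precise form of Theorem \ref{t:gap}.

\begin{question}
What is the infimum of the positive values of $\sacl$ on $F_N$? Are these values rational?
\end{question}

In Theorem \ref{t:expansion}, any absolutely summable sequence of coefficients defines a quasimorphism, because the defects of the $q_b$ are uniformly bounded. We do not know a necessary and sufficient condition.

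\begin{question}
For which coefficients does $\sum\lambda_bq_b$ have finite defect?
\end{question}

The quasi-tree in Theorem \ref{t:wwpd} depends on the orbit of $b$. Our construction does not treat all orbits at once, since filling words can contain arbitrarily high powers of a given filling word, and then (P0) fails.

\begin{question}
Is there a single action of $\autN$ on a hyperbolic graph in which $\ad_b$ is loxodromic and WWPD for every filling element $b$?
\end{question}

Lastly, the standard embedding $\autN\hookrightarrow\mathrm{Out}(F_{N+1})$ sends inner automorphisms to linearly growing elements.

\begin{question}
If $b\in F_N$ is filling, does some power of the image of $\ad_b$ have positive stable commutator length in a finite-index subgroup of $\mathrm{Out}(F_{N+1})$?
\end{question}

\end{document}
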